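\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{ex}[prop]{Example}

\newcommand{\A}{\mathcal{A}}
\newcommand{\ot}{\otimes}
\newcommand{\dm}{\diamond}
\newcommand{\di}{_{(1)}}
\newcommand{\dii}{_{(2)}}
\newcommand{\ui}{^{(1)}}
\newcommand{\uii}{^{(2)}}
\newcommand{\op}{^{\rm op}}
\newcommand{\id}{{\rm id}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\lHom}{\Hom_{L-}}
\newcommand{\rHom}{\Hom_{-L}}
\newcommand{\dA}{{}_*A}

\begin{document}

\title{\bf Finite Hopf algebroids:\\
antipodes, integrals with coefficients and duals}
\author{Claude}
\date{Autonomous unpublished manuscript}
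\maketitle

\begin{abstract}
Guided by the example of an enveloping algebra, we determine when the dual of
a finitely generated projective Hopf algebroid with bijective antipode is again
a Hopf algebroid. B\"ohm and Szlach\'anyi proved that a non-degenerate integral
is sufficient. We show that the necessary and sufficient condition is a
non-degenerate integral with coefficients in an invertible comodule, and that
such integrals classify the antipodes of the dual. The condition can fail, so
Hopf algebroids are not closed under duality. For a finite dimensional algebra
$L$, it holds for all finitely generated projective Hopf algebroids with base
$L$ if and only if $L$ is Frobenius. Over a finite dimensional base the
bijectivity of the antipode turns out to be automatic.
\end{abstract}

\section{Introduction}

The dual of a finite dimensional Hopf algebra is a Hopf algebra. Over a
non-commutative base ring only part of this statement is known to survive. Call
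a Hopf algebroid {\em finite} if its four canonical modules over the base are
finitely generated projective. Its four duals are then bialgebroids \cite{KSz}.
Chemla, Gavarini and Kowalzig \cite{CGK} showed that, for a bijective antipode,
they agree up to opposites and co-opposites. Schauenburg \cite{Sch2} showed that
they are $\times_L$-Hopf algebras in the sense of \cite{Sch}. Neither result
supplies an antipode, and a $\times_L$-Hopf algebra need not have one \cite{KR}.

An antipode on the dual was constructed by B\"ohm and Szlach\'anyi
\cite[Theorem 5.17]{BSz} under the assumption that a non-degenerate integral
exists. B\"ohm \cite{B} proved that this assumption means that the total ring is
a Frobenius extension of the base, and that it does not always hold. In the
introduction of \cite{B} she left three questions on finite Hopf algebroids
open: whether the dual is a Hopf algebroid, whether there is a non-zero
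integral, and whether the antipode is bijective. The first is recorded as open
also in \cite{Ch}, and we know of no later answer to any of them.

Our main result, Theorem \ref{main}, solves the duality problem. We let an
integral take its values in a comodule $P$ instead of the base ring. The dual
has an antipode if and only if some such integral is non-degenerate, and then
$P$ is an invertible bimodule. Every antipode of the dual is the transposition
with respect to a non-degenerate integral, which is unique up to isomorphism.
The hypothesis of \cite{BSz} is the case of the trivial comodule.

The criterion has consequences in both directions. It fails for a commutative
Hopf algebroid of dimension $9$, so the answer to the first question is
negative. It always holds when the base is a Frobenius algebra, and no other
finite dimensional algebra has this property. Over a local ring or a basic
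algebra it gives the converse of the theorem of \cite{BSz}. In general it lies
strictly between the Frobenius and the quasi-Frobenius property of the
extension.

The second question has a negative answer too. We answer the third positively
when the base is finite dimensional over a field, and also for an arbitrary base
on which some positive power of $S^2$ is inner. The remaining case is not
decided here. Finally, a variation of our first example is a Hopf algebroid in
the sense of Lu \cite{Lu} which is not a $\times_L$-Hopf algebra. This settles
the comparison of the two definitions, one half of which was left open in
\cite{BSz}.

Several of the ideas we use have earlier sources. Integrals with values in an
invertible object occur for Hopf algebras over commutative rings \cite{P} and in
braided categories \cite{BKLT,T}. The description of an antipode as a
transposition is taken from \cite[Section 3]{BSz}. The link between antipodes
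and right module structures on the base was exploited for Lie--Rinehart algebras
in \cite{KP,KR}, and the linear dual of the base appears as a dualizing object
in \cite{Al}. For trivial coefficients Theorem \ref{structure} i) is a variant
of the Larson--Sweedler isomorphisms in \cite{B,Ch}.

Section \ref{preli} fixes the notation and a convenient model of the dual.
Section \ref{motiv} contains the counterexamples. In Section \ref{coeff} we
study integrals with coefficients and apply them to the bijectivity of the
antipode. The duality theorem and its consequences are proved in Section
\ref{dual}.

\section{Preliminaries on Hopf algebroids and their duals}\label{preli}

A Hopf algebroid $\A=(\A_L,\A_R,S)$ is understood in the symmetrized form of
\cite[Proposition 4.2 iii)]{BSz}. Its antipode is bijective, except in
Subsection \ref{bij}. We write $\A_L=(A,L,s,t,\gamma_L,\pi)$ and
$\A_R=(A,R,s_R,t_R,\gamma_R,\pi_R)$, and we use $s_R$ to {\em identify $R$ with
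the subring $t(L)$ of $A$}. This subring commutes with $s(L)=t_R(R)$.

Unless stated otherwise, $A$ is an $L$-$L$ bimodule through $s$ on both sides,
and an $R$-$R$ bimodule through multiplication. The symbols $\lHom$ and $\rHom$
stand for left and right $L$-module maps. For a left $L$-module $Z$ we denote by
$A\dm Z$ the tensor product with relations $t(l)a\ot z=a\ot lz$. The coproduct
$\gamma_L(a)=a\di\ot a\dii$ takes values in $A\dm A$. The coproduct
$\gamma_R(a)=a\ui\ot a\uii$ takes values in the tensor product with relations
$ar\ot b=a\ot bt_R(r)$. Both send $s(l)$ to $s(l)\ot1$ and $r\in R$ to $1\ot r$.
Besides multiplicativity, counitality and the mixed coassociativity of the two
coproducts, we use
\begin{gather}
a\di t(l)\ot a\dii=a\di\ot a\dii s(l),\label{tak}\\
S(a\di)a\dii=\pi_R(a),\qquad a\ui S(a\uii)=s\pi(a),\label{anti}\\
St=s,\qquad St_R=\id_R,\qquad Ss=t\theta,\qquad \pi_RS=Ss\pi.\label{base}
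\end{gather}
Here $S$ is anti-multiplicative, and $\theta$ is the automorphism of $L$
determined by $S^2s=s\theta$. The Galois maps
\[
\alpha:A\ot_RA\to A\dm A,\ \ a\ot b\mapsto a\di\ot a\dii b,\qquad
\beta:A\ot_LA\to A\dm A,\ \ a\ot b\mapsto a\di b\ot a\dii
\]
are bijective, and $\A\op=(\A_R\op,\A_L\op,S^{-1})$ is a Hopf algebroid. All this
is in \cite[Subsection 4.1]{BSz}.

We call $\A$ {\em finite} if $A$ is finitely generated projective as a left and
as a right module over both $s(L)$ and $R$. The counits split off the regular
module from each of these four modules. They are therefore progenerators, and in
particular faithfully flat. From now on $\A$ is finite.

By a {\em comodule} we mean a left comodule of the $L$-coring $\A_L$, with
coaction $Y\to A\dm Y$, $y\mapsto y_{(-1)}\ot y_{(0)}$. It is an $L$-$L$
bimodule with $yl=\pi(y_{(-1)}s(l))y_{(0)}$, and comodule maps are bimodule
maps. For the regular comodule $A$ this gives $al=as(l)$. The trivial comodule
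$L$, with coaction $l\mapsto s(l)\ot 1$, is the regular bimodule. Since $A\dm-$
is exact, the comodules form a cocomplete abelian category in which kernels and
colimits are those of the underlying groups.

Let $H$ be the ring of comodule endomorphisms of $A$, and let
$\dA=\lHom(A,L)$. The formula
\[
h_\phi(x)=t\phi(x\dii)\,x\di
\]
defines a bijection $\dA\to H$ with inverse $h\mapsto\pi h$. The elements of $H$
map $R$ into itself. The right bialgebroid gives a second description of the
same ring.

\begin{lemma}[{\cite[Lemma 2.5]{B}}]\label{two}
Let ${}^*\!A$ be the group of additive maps $\psi:A\to R$ with
$\psi(xt_R(r))=r\psi(x)$. Then $\psi\mapsto[x\mapsto x\ui\psi(x\uii)]$ is a
bijection ${}^*\!A\to H$. In other words, $H$ is also the endomorphism ring of
the regular comodule of $\A\op$.
\end{lemma}

The group $\dA$ is a right bialgebroid over $L$, see \cite{KSz} or
\cite[Section 2]{BSz}. We transport its opposite co-opposite along
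$\phi\mapsto h_\phi$. This makes $H$ a left bialgebroid over $R$ with source,
target, counit and coproduct
\[
s_H(r)(x)=rx,\qquad t_H(r)(x)=xr,\qquad \pi_H(h)=h(1),\qquad
\gamma_H(h_\phi)=\sum_ih_{\phi(-b_i)}\ot h_{\phi_i}.
\]
Here $b_i\in A$ and $\phi_i\in\dA$ are dual bases, that is,
$x=\sum_is\phi_i(x)b_i$. By (\ref{tak}),
\begin{equation}\label{leibniz}
h(xy)=h\di(x)\,h\dii(y).
\end{equation}
An {\em antipode} of $H$ is meant in the sense of \cite[Definition 4.1]{BSz}. It
is a ring anti-automorphism $\Sigma$ such that $\Sigma t_H=s_H$ and
\[
\Sigma(h\di)_{(1')}h\dii\ot\Sigma(h\di)_{(2')}=1\ot\Sigma(h),\qquad
\Sigma^{-1}(h\dii)_{(1')}\ot\Sigma^{-1}(h\dii)_{(2')}h\di=\Sigma^{-1}(h)\ot1.
\]

\begin{lemma}\label{axioms}
An anti-automorphism $\Sigma$ of $H$ with $\Sigma t_H=s_H$ is an antipode if and
only if
\begin{equation}\label{ax}
\Sigma(h\di)\big(h\dii(x)\,y\big)=x\,\Sigma(h)(y),\qquad
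\Sigma^{-1}(h\dii)\big(x\,h\di(y)\big)=\Sigma^{-1}(h)(x)\,y
\end{equation}
for all $h\in H$ and $x,y\in A$.
\end{lemma}

\begin{proof}
In view of (\ref{leibniz}) it suffices to show that an element $\sum_jg_j\ot h_j$
of the target of $\gamma_H$ vanishes if $\sum_jg_j(x)h_j(y)=0$ for all $x,y$.
Expanding the $h_j$ in the dual basis, we write this element as
$\sum_if_i\ot h_{\phi_i}$ with $f_i(x)=\sum_jg_j(x)\,t\pi(h_j(b_i))$. Then
$\pi f_i(x)=\pi\big(\sum_jg_j(x)h_j(b_i)\big)=0$, whence $f_i=0$.
\end{proof}

\begin{defi}
The finite Hopf algebroid $\A$ is {\em dualizable} if $H$ has an antipode.
\end{defi}

The choice of $H$ among the four duals does not matter. The two duals of $\A_L$
are isomorphic right bialgebroids \cite[Theorem B]{CGK}, the antipode identifies
$\A_R$ with $(\A_L)\op_{\rm cop}$, and Hopf algebroids are stable under taking
opposites and co-opposites. Nor would anything change if we admitted
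non-bijective antipodes on the dual, as in \cite{B}. Both Galois maps of $H$ are
bijective by \cite[Theorems 2.1 and 2.2]{Sch2}, so
\cite[Proposition 4.2 iv)]{BSz} would yield a bijective one.

\section{The motivating example: enveloping algebras}\label{motiv}

\subsection{Obstructions to duals and to integrals}

Let $k$ be a commutative ring and $L$ a $k$-algebra which is faithful and
finitely generated projective as a $k$-module. The algebra $A=L\ot_kL\op$
carries the well known finite Hopf algebroid structure
\begin{gather*}
s(l)=l\ot1,\qquad t(l)=1\ot l,\qquad \gamma_L(l\ot l')=(l\ot1)\ot(1\ot l'),\\
\pi(l\ot l')=ll',\qquad S(l\ot l')=l'\ot l,
\end{gather*}
which we denote by $L^e$. Here $R=L\op$ and $\dA=\Hom_k(R,L)$. Hence
$H=\End_k(R)$, acting on the second tensor factor.

Following the idea of \cite{P}, we call $L$ {\em Frobenius up to a line bundle}
if there are an invertible $k$-module $V$ and a linear map $\omega:L\to V$ such
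that $l\mapsto\omega(l-)$ is a bijection $L\to\Hom_k(L,V)$. Applying
$\Hom_k(-,V)$ one sees that it is equivalent to require this of
$l\mapsto\omega(-l)$. So the condition is the same for $L$ and for $L\op$. Over
a field it says that $L$ is a Frobenius algebra.

\begin{prop}\label{obstruction}
Suppose that the dual $H$ of $L^e$ has a ring anti-endomorphism $\Sigma$ with
$\Sigma t_H=s_H$. Then $L$ is Frobenius up to a line bundle.
\end{prop}

\begin{proof}
The rule $r\cdot h=\Sigma(h)(r)$ makes $R$ a right module over $\End_k(R)$, with
its original $k$-action. By Morita theory this module is isomorphic to
$\Hom_k(R,V)\cong V\ot_k\Hom_k(R,k)$ for some $k$-module $V$. The unit $k\to R$
splits, so $V$ is a direct summand of the $k$-module $R$. Comparing ranks we
find that $V$ is invertible. Let $\omega\in\Hom_k(R,V)$ correspond to $1\in R$.
Since $1\cdot t_H(r)=r$, the isomorphism is $r\mapsto\omega(-r)$.
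\end{proof}

\begin{ex}\label{nine}
Let $k$ be a field and $L=k[x,y]/(x,y)^2$. This local algebra has a two
dimensional socle, so it is not Frobenius. Thus $L^e$ is a commutative finite
Hopf algebroid of dimension $9$, with $S^2=\id$, whose dual has no antipode.
Only the axiom $\Sigma t_H=s_H$ was needed, so this holds equally for the
definitions in \cite{BSz}, \cite{B} and \cite{Lu}.
\end{ex}

The map $\id\ot\omega:L^e\to L\ot_kV$ suggested by the proof is a comodule map
whose values need not lie in $L$. It is the model for the integrals of Section
\ref{coeff}.

The same family answers the question on integrals. Recall that a left integral
in $\A$ is an element $\ell$ with $a\ell=s\pi(a)\ell$ for all $a\in A$, and that
the right integrals are the elements $S(\ell)$. For $L^e$ they amount to the
nearly Frobenius structures on $L$, whose vanishing for most path algebras is
known \cite{AGL}. We include the short argument.

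\begin{prop}
If $L$ is the path algebra of the Kronecker quiver over a field, then the only
left or right integral in $L^e$ is zero.
\end{prop}

\begin{proof}
A left integral $\ell=\sum_iu_i\ot v_i$ satisfies $t(l)\ell=s(l)\ell$, that is,
$\sum_iu_i\ot v_il=\sum_ilu_i\ot v_i$. So $f\mapsto\sum_iu_if(v_i)$ is a left
module map $\Hom_k(L,k)\to L$. As $L$ is hereditary, its image is both injective
and projective. The indecomposable projectives have dimension vectors $(0,1)$
and $(1,2)$, the indecomposable injectives $(1,0)$ and $(2,1)$. Hence the image
is zero, and $\ell=0$.
\end{proof}

\subsection{Relation to the Hopf algebroid of Lu}

An antipode in the sense of \cite{Lu}, for a left bialgebroid over a field $k$,
is an algebra anti-automorphism $\tau$ such that
\begin{equation}\label{lu}
\tau t=s,\qquad \tau(a\di)a\dii=t\pi\tau(a),\qquad m_\tau\xi\gamma_L=s\pi.
\end{equation}
Here $m_\tau(a\ot b)=a\tau(b)$ on $A\ot_kA$, and $\xi$ is some linear section of
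the projection $A\ot_kA\to A\dm A$. An example in \cite{BSz} satisfies the
axioms of that paper but not (\ref{lu}). The opposite implication fails as well.

\begin{prop}
Over any field there is a commutative Hopf algebroid in the sense of Lu, of
dimension $8$, whose Galois map $\alpha$ is not injective. Its bialgebroid
therefore has no antipode in the sense of \cite{BSz}.
\end{prop}

\begin{proof}
Let $L=k\times k$, let $l\mapsto\bar l$ exchange the factors, and put $p=(1,0)$.
Let $C$ be the bialgebra of the monoid $\{1,e\}$ with $e^2=e$, and let $\tau_0$
be its algebra automorphism $e\mapsto1-e$. On the tensor product bialgebroid
$A=C\ot_kL^e$ over $L$ set
\[
\tau(c\ot l\ot l')=\tau_0(c)\ot l'\ot\bar l.
\]
Clearly $\tau t=s$. For $a=c\ot l\ot l'$, both sides of the second identity in
(\ref{lu}) equal $t(\bar ll')$ if $c=1$, and both vanish if $c=e$.

For the third identity put $u=t(p-\bar p)$ and
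$\kappa(a)=t(p)ua\ot1-ua\ot s(p)\in A\ot_kA$. Then $\kappa(a)$ projects to zero
in $A\dm A$, while $m_\tau\kappa(a)=u^2a=a$. Define $\epsilon:A\dm A\to A$ by
$\epsilon(a\ot b)=s(\pi(a)\pi(b))$. If $\xi_0$ is any linear section, then so is
$\xi=\xi_0+\kappa\circ(\epsilon-m_\tau\xi_0)$. It satisfies
$m_\tau\xi\gamma_L=\epsilon\gamma_L=s\pi$.

Finally, $e\ot(1-e)$ is non-zero in $A\ot_RA\cong C^{\ot2}\ot_kL^{\ot3}$, and
$\alpha$ sends it to $e\ot e(1-e)=0$.
\end{proof}

\section{Integrals with coefficients}\label{coeff}

\subsection{The definition and the structure theorem}

\begin{defi}
An {\em integral on $\A$ with coefficients in the comodule $Y$} is a comodule
map $A\to Y$. The group of these maps is denoted by $J(Y)$.
\end{defi}

The elements of $J(L)$ are the $s$-integrals on $\A_L$ of \cite{B}. Composition
makes $J(Y)$ a right $H$-module. Through $s_H$ and $t_H$ it is an $R$-$R$
bimodule, with $(r\cdot\mu\cdot r')(x)=\mu(r'xr)$. We regard $\lHom(A,Y)$ as an
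$A$-$L$ bimodule by $(afl)(x)=f(xa)l$. There are natural maps
\begin{align*}
\Theta_Y&:A\ot_RJ(Y)\to\lHom(A,Y),& a\ot\mu&\mapsto\mu(-a),\\
\Theta'_Y&:J(Y)\ot_RA\to\rHom(A,Y),& \mu\ot a&\mapsto\mu(a-).
\end{align*}
Since integrals are right $L$-linear, $\Theta_Y$ is an $A$-$L$ bimodule map,
where $(a\ot\mu)l=as(l)\ot\mu$.

\begin{lemma}\label{regular}
The maps $\Theta_A$ and $\Theta'_A$ are bijective.
\end{lemma}

\begin{proof}
Identify $J(A)=H$ with $\dA$. Since $h_\phi(xa)=t\phi(x\dii a\dii)x\di a\di$, the
map $\Theta_A$ is the composite of
\begin{align*}
A\ot_R\dA&\to A\dm\dA,& a\ot\phi&\mapsto a\di\ot\phi(-a\dii),\\
A\dm\dA&\to\lHom(A,A),& a\ot\phi&\mapsto h_\phi(-)a.
\end{align*}
The first map is $\alpha\ot_A\dA$, which is bijective.

By (\ref{tak}) we have $h_{\phi(-s(l))}=h_\phi(-)t(l)$. So Lemma \ref{two}
identifies $A\dm\dA$ with ${}^*\!A\ot_RA$. By finiteness this is the group $F$ of
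additive maps $f:A\to A$ with $f(xt_R(r))=rf(x)$. The second map now sends
$f\in F$ to $x\mapsto x\ui f(x\uii)$. Its inverse sends $g\in\lHom(A,A)$ to
$x\mapsto S(x\di)g(x\dii)$, which is well defined and lies in $F$ by
(\ref{base}). Indeed, mixed coassociativity and (\ref{anti}) give
\begin{align*}
x\ui S({x\uii}\di)\,g({x\uii}\dii)&=s\pi(x\di)\,g(x\dii)=g(x),\\
S(x\di)\,{x\dii}\ui f({x\dii}\uii)&=\pi_R(x\ui)\,f(x\uii)=f(x).
\end{align*}
Thus $\Theta_A$ is bijective. By Lemma \ref{two}, $\Theta'_A$ is the map
$\Theta_A$ of $\A\op$.
\end{proof}

\begin{theorem}\label{structure}
For a finite Hopf algebroid the following hold.
\begin{itemize}
\item[i)] $\Theta_Y$ is bijective for every comodule $Y$.
\item[ii)] $J$ is an equivalence from the category of comodules to the category
of right $H$-modules.
\item[iii)] $\Theta'_Y$ is bijective for every comodule $Y$.
\end{itemize}
\end{theorem}

\begin{proof}
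i) For a cofree comodule $A\dm Z$ there is a bijection, natural in the left
$L$-module $Z$,
\begin{equation}\label{cofree}
\lHom(A,Z)\to J(A\dm Z),\qquad f\mapsto[x\mapsto x\di\ot f(x\dii)].
\end{equation}
Hence the source and the target of $\Theta_{A\dm Z}$ preserve cokernels and
direct sums as functors of $Z$. The map is bijective for $Z=L$ by Lemma
\ref{regular}, and therefore for all $Z$. An arbitrary comodule fits into the
exact sequence of comodules
\[
0\to Y\to A\dm Y\to A\dm(A\dm Y).
\]
Both $A\ot_RJ(-)$ and $\lHom(A,-)$ are left exact, so $\Theta_Y$ is bijective.

ii) The functor $\lHom(A,-)$ is exact and faithful and preserves direct sums. By
i) and the faithful flatness of $A$ over $R$, the same is true of $J$. Thus $A$
is a small projective generator of the category of comodules, and the claim is
the theorem of Gabriel and Mitchell.

iii) The source and the target of $\Theta'_Y$ preserve cokernels and direct sums
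as functors of $Y$. By ii) every comodule is the cokernel of a map between
direct sums of copies of $A$. It remains to apply Lemma \ref{regular}.
\end{proof}

Let $I(Y)$ be the group $J(Y)$ with the right $L$-action
$\mu\triangleleft l=\mu(-Ss(l))$. We call $I=I(L)$ the {\em module of integrals}.
Recall that $R$ is a right $A$-module by $r\cdot a=\pi_R(ra)$.

\begin{cor}\label{coinv}
The map $E_Y:\lHom(A,Y)\to I(Y)$, $\mu(-a)\mapsto\mu(-\pi_R(a))$, is well
defined and right $L$-linear. There are isomorphisms of right $L$-modules
\[
I(Y)\cong R\ot_A\lHom(A,Y)\cong I\ot_LY .
\]
\end{cor}

\begin{proof}
We have $E_Y=(\pi_R\ot_RJ(Y))\circ\Theta_Y^{-1}$. It is right $L$-linear because
$\pi_R(as(l))=Ss(l)\,\pi_R(a)$. It induces the first isomorphism, as
$R\ot_AA\ot_RJ(Y)\cong J(Y)$. The second follows from
$\lHom(A,Y)\cong\dA\ot_LY$ and the case $Y=L$ of the first.
\end{proof}

\subsection{Bijectivity of the antipode}\label{bij}

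In this subsection, which is not needed for the duality theorem, $\A$ is a
finite Hopf algebroid in the sense of \cite[Definition 2.2]{B}. So $S$ is not
assumed to be bijective. The identities (\ref{tak})--(\ref{base}), the
anti-multiplicativity of $S$, the bijectivity of $\theta$ and $\alpha$, and the
bijection of Lemma \ref{two} remain valid \cite[Section 2]{B}. Our proofs of the
bijectivity of $\Theta_Y$ and of Corollary \ref{coinv} therefore apply without
change. We need also the identities 1.c) and 4.c) of \cite[Scholium 2.10]{B}.
For $\lambda\in J(L)$ and $x,a\in A$ they read
\begin{equation}\label{schol}
t\lambda(x\dii S(a))\,x\di=s\lambda(xS(a\di))\,a\dii,\qquad
S(x\di)\,s\lambda(x\dii a)=a\ui\,Ss\lambda(xa\uii).
\end{equation}

Let $M$ be the left regular $A$-module, and let $M'$ be the group $A$ with the
left action $a\cdot x=xS(a)$. Then $S:M\to M'$ is a module map. Through $s$ both
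are finitely generated projective left $L$-modules.

\begin{lemma}\label{IS}
The map $I\ot_LS:I\ot_LM\to I\ot_LM'$ is bijective.
\end{lemma}

\begin{proof}
Up to the order of the factors $I\ot_LM'$ is $A\ot_RJ(L)$. So
$\lambda\ot a\mapsto\lambda(-a)$ identifies it with $\dA$. Let
\[
\rho:\dA\to\dA\ot_LM\cong\lHom(A,A)
\]
be the map $\phi\mapsto h_\phi$. The identities (\ref{schol}) say that
\[
\rho\big(\lambda(-S(a))\big)=\lambda(-S(a\di))\ot a\dii,\qquad
(\dA\ot_LS)\,\rho\big(\lambda(-a)\big)=\lambda(-a\uii)\ot a\ui,
\]
the latter in $\dA\ot_LM'\cong\lHom(A,M')$. Put
$U=(E_L\ot_LM)\circ\rho:I\ot_LM'\to I\ot_LM$. Using (\ref{base}) we get
\begin{align*}
U(\lambda\ot S(a))&=\lambda\triangleleft\pi(a\di)\ot a\dii=\lambda\ot a,\\
(I\ot_LS)\,U(\lambda\ot a)&=\lambda(-\pi_R(a\uii))\ot a\ui
 =\lambda\ot a\ui\pi_R(a\uii)=\lambda\ot a.\qedhere
\end{align*}
\end{proof}

For a Hopf algebra over a commutative ring $I$ is faithfully flat, and one could
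stop here. For $L^e$ it is $\Hom_k(L,k)$, which need not be flat. We get around
this by replacing $I$ with the ring $H$.

\begin{theorem}\label{bijective}
The antipode of a finite Hopf algebroid is bijective in each of the following
cases.
\begin{itemize}
\item[i)] $\theta^n$ is an inner automorphism of $L$ for some $n\geq1$.
\item[ii)] The Hopf algebroid is defined over a field $k$ and $\dim_kL<\infty$.
\end{itemize}
\end{theorem}

\begin{proof}
i) Let $W$ and $W'$ be the restrictions of $M$ and $M'$ along the ring
endomorphism $S^{2n-2}$ of $A$. Their left $L$-actions are those of $M$ and $M'$
twisted by $\theta^{n-1}$, and $S:W\to W'$ is still an $A$-module map. Let $J_m$
be $J(L)$ with the right $L$-action $\lambda l=\lambda(-t\theta^m(l))$. Then
$I=J_1$, so the map $J_n\ot_LS:J_n\ot_LW\to J_n\ot_LW'$ is the bijection of
Lemma \ref{IS}. Since $\theta^n$ is inner, $J_n\cong J_0$. Therefore
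$J_0\ot_LS:J_0\ot_LW\to J_0\ot_LW'$ is bijective.

Identify left $R$-modules with right $L$-modules by means of $t$. For such a
module $Z$ and a left $A$-module $X$ consider
\[
A\ot_R(Z\ot_LX)\to(A\ot_RZ)\ot_LX,\qquad
a\ot z\ot x\mapsto(a\di\ot z)\ot a\dii x.
\]
Here $R$ acts on $Z\ot_LX$ through $X$, and on $A\ot_RZ$ by left multiplication.
The map is well defined by (\ref{tak}), and natural in $Z$ and $X$. For $Z=L$ it
is $\alpha\ot_AX$. Both sides preserve cokernels and direct sums in $Z$, so it
is always bijective. Taking $Z=J_0$ we conclude that $(A\ot_RJ_0)\ot_LS$ is
bijective.

By Theorem \ref{structure} i) we have $A\ot_RJ_0\cong\dA\cong H$. The resulting
right $L$-action on $H$ is the one given by the ring homomorphism
$t_H\circ t:L\to H$. Hence $H\ot_LS$ is an isomorphism of left $H$-modules.
Dualizing over $H$ we see that $\lHom(S,H)$ is bijective. The left $L$-module $H$
has $L$ as a direct summand, with retraction $h\mapsto\pi(h(1))$. So
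$\lHom(S,L)$ is bijective. Since $W$ and $W'$ are finitely generated projective
over $L$, the map $S$ is bijective.

ii) Choose $k$-bases of $A$, $L$ and $R$, linear lifts $A\to A\ot_kA$ of the two
coproducts, and dual bases of the four projective modules. On basis elements
each axiom, and each dual basis identity, asserts either that two vectors are
equal or that their difference is a linear combination of the defining relations
of a tensor product. Choose such combinations. Only finitely many scalars occur
in all these data, and they generate a subring $k_0\subset k$.

The $k_0$-spans of the bases form a finite Hopf algebroid over $k_0$. Its
reduction modulo a maximal ideal $\mathfrak m$ is a finite Hopf algebroid over
$k_0/\mathfrak m$. This field is finite, being finitely generated as a ring. So
the reduced base is a finite ring, its automorphisms have finite order, and i)
applies. Thus $\det S\notin\mathfrak m$, and in particular $\det S\neq0$.
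\end{proof}

\section{Non-degeneracy and the dual Hopf algebroid}\label{dual}

We return to a finite Hopf algebroid with bijective antipode over an arbitrary
base ring.

\subsection{Non-degenerate integrals with coefficients}

\begin{defi}
An integral $\lambda\in J(P)$ is {\em non-degenerate} if the maps
\[
\lambda^\flat:A\to\lHom(A,P),\ \ a\mapsto\lambda(-a),\qquad
\lambda^\sharp:A\to\rHom(A,P),\ \ a\mapsto\lambda(a-)
\]
are bijective. Two integrals $(P,\lambda)$ and $(P',\lambda')$ are {\em
isomorphic} if $\lambda'=f\lambda$ for a comodule isomorphism $f:P\to P'$. A
comodule is {\em invertible} if its underlying $L$-$L$ bimodule is invertible.
\end{defi}

\begin{lemma}\label{basis}
The map $\lambda^\flat$ is bijective if and only if $\{\lambda\}$ is a basis of
the left $R$-module $J(P)$. The map $\lambda^\sharp$ is bijective if and only if
$\{\lambda\}$ is a basis of the right $R$-module $J(P)$.

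Consequently, let $N$ be a right $H$-module with an element $n$ such that
$r\mapsto n\cdot s_H(r)$ and $r\mapsto n\cdot t_H(r)$ are bijections $R\to N$.
Then there are a non-degenerate integral $(P,\lambda)$ and an $H$-module
isomorphism $N\to J(P)$ taking $n$ to $\lambda$.
\end{lemma}

\begin{proof}
We have $\lambda^\flat=\Theta_P\circ(A\ot_Rj)$, where $j:R\to J(P)$ is the map
$r\mapsto r\cdot\lambda$. Theorem \ref{structure} i) and faithful flatness give
the first claim. The second follows in the same way from part iii), and the last
then follows from part ii).
\end{proof}

\begin{lemma}\label{invertible}
Let $\lambda\in J(P)$ be such that $\lambda^\flat$ is bijective. Then $\lambda$
is non-degenerate if and only if $P$ is invertible.
\end{lemma}

\begin{proof}
Since $A$ is a progenerator left $L$-module, the right $L$-module $\lHom(A,P)$
contains $P$ as a direct summand and is a direct summand of a finite power of
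$P$. It is isomorphic to the progenerator right $L$-module $A$. Hence $P$ is a
progenerator right $L$-module. So $P$ is invertible if and only if the canonical
map $L\to\rHom(P,P)$ is bijective.

This map is the component $\eta_L$ of the natural transformation
\[
\eta_X:X\to\rHom(\lHom(X,P),P)
\]
on left $L$-modules. As $A$ is a progenerator, $\eta_L$ is bijective if and only
if $\eta_A$ is. It remains to note that
$\lambda^\sharp=\rHom(\lambda^\flat,P)\circ\eta_A$.
\end{proof}

\begin{prop}\label{fixedP}
For an invertible comodule $P$ the following are equivalent.
\begin{itemize}
\item[i)] There is a non-degenerate integral with coefficients in $P$.
\item[ii)] $A\cong\lHom(A,P)$ as $A$-$L$ bimodules.
\item[iii)] $I\cong P^{-1}$ as right $L$-modules.
\end{itemize}
\end{prop}

\begin{proof}
i)$\Rightarrow$ii): The map $\lambda^\flat$ is such an isomorphism.

ii)$\Rightarrow$iii): By Corollary \ref{coinv} we have
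$I\ot_LP\cong R\ot_AA=R$. Here $L$ acts on $R$ by $r\cdot s(l)=Ss(l)\,r$, so
this module is free of rank one. Now tensor with $P^{-1}$.

iii)$\Rightarrow$i): By Corollary \ref{coinv} the module $I(P)\cong I\ot_LP$ has
a basis $\{\lambda\}$. Since $Ss:L\op\to R$ is an isomorphism, this is also a
basis of the left $R$-module $J(P)$. By Lemmas \ref{basis} and \ref{invertible},
$\lambda$ is non-degenerate.
\end{proof}

For $P=L$ condition ii) says that $s:L\to A$ is a Frobenius extension. By
\cite[Theorem 4.7]{B} a finite Hopf algebroid has this property if and only if
it has a non-degenerate left integral in the sense of
\cite[Definition 5.3]{BSz}.

\subsection{Duality}

\begin{prop}\label{transpose}
Let $(P,\lambda)$ be a non-degenerate integral. There is a unique map
$\Sigma_\lambda:H\to H$ such that
\begin{equation}\label{tr}
\lambda\big(h(x)\,y\big)=\lambda\big(x\,\Sigma_\lambda(h)(y)\big)
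\qquad\text{for all }h\in H,\ x,y\in A,
\end{equation}
and it is an antipode of $H$.
\end{prop}

\begin{proof}
Fix $h\in H$. Both $h$ and $\lambda$ are $L$-$L$ bimodule maps. By
non-degeneracy there are unique maps $g,g':A\to A$ with
\[
\lambda(h(x)y)=\lambda(xg(y)),\qquad \lambda(xh(y))=\lambda(g'(x)y),
\]
and they are $L$-$L$ bimodule maps too. The main point is that they belong to
$H$.

Apply the coaction of $P$ to the first equation. As $\lambda$ and $h$ are
comodule maps, we obtain
\[
x\di g(y)\di\ot\lambda\big(x\dii g(y)\dii\big)
=x\di y\di\ot\lambda\big(h(x\dii)y\dii\big)
=x\di y\di\ot\lambda\big(x\dii g(y\dii)\big).
\]
So $\gamma_L(g(y))-y\di\ot g(y\dii)$ lies in the kernel of
\[
\Psi:A\dm A\to\lHom(A,A\dm P),\qquad
\Psi(u\ot v)(x)=x\di u\ot\lambda(x\dii v).
\]
Put $\lambda_b(x)=x\di\ot\lambda(x\dii b)$. By (\ref{cofree}) and the
bijectivity of $\lambda^\flat$, the map $b\mapsto\lambda_b$ is an isomorphism of
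left $R$-modules $A\to J(A\dm P)$. Moreover
\[
\Psi\alpha(a\ot b)=\Theta_{A\dm P}(a\ot\lambda_b).
\]
Hence $\Psi$ is bijective by Theorem \ref{structure} i), and $g\in H$.

Next fix $x$ and write $\gamma_L(g'(x))-x\di\ot g'(x\dii)=\sum_ju_j\ot v_j$.
Since $g'$ is a bimodule map, this element satisfies
$\sum_ju_jt(l)\ot v_j=\sum_ju_j\ot v_js(l)$. Therefore the map
\[
A\dm A\to A\dm P,\qquad y\ot z\mapsto\sum_ju_jy\ot\lambda(v_jz)
\]
is well defined. Applying the coaction to the equation that defines $g'$ shows,
as above, that this map vanishes on $\gamma_L(A)$. It commutes with right
multiplication in the first factor, so it vanishes on the image of $\beta$,
which is all of $A\dm A$. Thus $\sum_ju_j\ot\lambda(v_jz)=0$ for all $z$. For
every additive map $\chi:A\to L$ with $\chi(t(l)a)=\chi(a)l$ we get
$\lambda\big(\sum_js\chi(u_j)v_jz\big)=0$, and so $\sum_js\chi(u_j)v_j=0$.
Letting $\chi$ run through a dual basis gives $\sum_ju_j\ot v_j=0$. Hence
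$g'\in H$.

The assignments $h\mapsto g$ and $h\mapsto g'$ are mutually inverse
anti-automorphisms of $H$. We denote the first by $\Sigma=\Sigma_\lambda$. It
satisfies $\Sigma t_H=s_H$ by the associativity of $A$. By (\ref{tr}) and
(\ref{leibniz}), for all $x,y,z\in A$,
\begin{align*}
\lambda\big(z\,\Sigma(h\di)(h\dii(x)y)\big)
 &=\lambda\big(h\di(z)h\dii(x)y\big)=\lambda\big(h(zx)y\big)
  =\lambda\big(zx\,\Sigma(h)(y)\big),\\
\lambda\big(\Sigma^{-1}(h\dii)(xh\di(y))\,z\big)
 &=\lambda\big(xh\di(y)h\dii(z)\big)=\lambda\big(xh(yz)\big)
  =\lambda\big(\Sigma^{-1}(h)(x)\,yz\big).
\end{align*}
Non-degeneracy yields (\ref{ax}), and Lemma \ref{axioms} completes the proof.
\end{proof}

\begin{theorem}\label{main}
For a finite Hopf algebroid $\A$ with bijective antipode the following are
equivalent.
\begin{itemize}
\item[i)] $\A$ is dualizable.
\item[ii)] There is a non-degenerate integral on $\A$ with coefficients in some
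comodule.
\item[iii)] $A\cong\lHom(A,P)$ as $A$-$L$ bimodules, for some invertible
comodule $P$.
\item[iv)] The module of integrals is isomorphic to $P^{-1}$ as a right
$L$-module, for some invertible comodule $P$.
\end{itemize}
Moreover, $(P,\lambda)\mapsto\Sigma_\lambda$ is a bijection from the isomorphism
classes of non-degenerate integrals onto the antipodes of $H$. Each Hopf
algebroid $(H,\Sigma_\lambda)$ is again finite and dualizable.
\end{theorem}

\begin{proof}
Conditions ii), iii) and iv) are equivalent by Lemma \ref{invertible} and
Proposition \ref{fixedP}. Their equivalence with i) will follow from the
asserted bijection. By (\ref{tr}), isomorphic integrals give the same antipode.

Let $\Sigma$ be any antipode of $H$. Let $N_\Sigma$ be the group $R$ with the
right $H$-action $r\cdot h=\Sigma^{-1}(h)(r)$. By (\ref{base}) for the Hopf
algebroid $(H,\Sigma)$, there is an automorphism $\theta_H$ of $R$ with
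$\Sigma s_H=t_H\theta_H$. Hence
\[
1\cdot s_H(r)=r,\qquad 1\cdot t_H(r)=\theta_H^{-1}(r).
\]
Lemma \ref{basis} provides a non-degenerate integral $(P,\lambda)$ and an
isomorphism $N_\Sigma\to J(P)$ taking $1$ to $\lambda$. The relation
$1\cdot\Sigma(h)=h(1)=1\cdot s_H(h(1))$ in $N_\Sigma$ becomes
\[
\lambda\big(\Sigma(h)(a)\big)=\lambda\big(h(1)\,a\big)\qquad(h\in H,\ a\in A).
\]
Applying $\lambda$ to the first identity in (\ref{ax}) we therefore get
\[
\lambda\big(x\,\Sigma(h)(y)\big)=\lambda\big(h\di(1)\,h\dii(x)\,y\big)
=\lambda\big(h(x)\,y\big).
\]
So $\Sigma=\Sigma_\lambda$, which proves surjectivity.

Now let $(P,\lambda)$ be any non-degenerate integral with
$\Sigma_\lambda=\Sigma$. The map $N_\Sigma\to J(P)$, $r\mapsto\lambda(r-)$, is
bijective by Lemma \ref{basis} and $H$-linear by (\ref{tr}). It takes $1$ to
$\lambda$. Since $J$ is fully faithful, $\Sigma$ determines $(P,\lambda)$ up to
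isomorphism.

Finally, $H$ is finitely generated projective for left multiplication by
$s_H(R)$, being isomorphic to $\dA$. The same holds for left multiplication by
$t_H(R)$, by Lemma \ref{two}. The antipode transfers these properties to the two
right multiplications. So $(H,\Sigma)$ is finite. Up to opposites and
co-opposites $\A_L$ is one of its duals \cite{KSz}, so it is dualizable.
\end{proof}

Thus duality is an involution on the isomorphism classes, in the sense of
\cite{BSz}, of dualizable Hopf algebroids, and it extends to no other finite
ones.

\subsection{Special base rings and examples}

\begin{cor}\label{qf}
If $\A$ is dualizable, then $s:L\to A$ is a quasi-Frobenius extension
\cite{Mu}. That is, each of the $A$-$L$ bimodules $A$ and $\dA$ is a direct
summand of a finite power of the other.
\end{cor}

\begin{proof}
By Theorem \ref{main} iv), $J(L)$ is a progenerator left $R$-module. Use the
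bimodule isomorphism $\Theta_L:A\ot_RJ(L)\to\dA$.
\end{proof}

\begin{cor}
Let $L$ be a local ring, a commutative ring with trivial Picard group, or a
basic finite dimensional algebra. Then $\A$ is dualizable if and only if it has
a non-degenerate left integral in the sense of \cite{BSz}.
\end{cor}

\begin{proof}
Over each of these rings a progenerator whose endomorphism ring is isomorphic to
$L$ is free of rank one. This applies to $P^{-1}$ for every invertible comodule
$P$. So if condition iv) of Theorem \ref{main} holds at all, it holds with
$P=L$. Now use Proposition \ref{fixedP} and the remark after it.
\end{proof}

\begin{theorem}\label{frobbase}
Let $L$ be an algebra over a commutative ring $k$, faithful and finitely
generated projective as a $k$-module. The following are equivalent.
\begin{itemize}
\item[i)] Every finite Hopf algebroid over $k$ with base $L$ and bijective
antipode is dualizable.
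\item[ii)] $L^e$ is dualizable.
\item[iii)] $L$ is Frobenius up to a line bundle.
\end{itemize}
\end{theorem}

\begin{proof}
The implication i)$\Rightarrow$ii) is trivial, and ii)$\Rightarrow$iii) is
Proposition \ref{obstruction}. Assume iii) and let $\A$ be as in i). Choose an
invertible $k$-module $V$ and $\omega:R\to V$ such that $r\mapsto\omega(r-)$ and
$r\mapsto\omega(-r)$ are bijections onto $N=\Hom_k(R,V)$. The elements of $H$
restrict to $k$-linear endomorphisms of $R$, so $N$ is a right $H$-module. We
have $\omega\cdot s_H(r)=\omega(r-)$ and $\omega\cdot t_H(r)=\omega(-r)$. By
Lemma \ref{basis} there is a non-degenerate integral, and Theorem \ref{main}
applies.
\end{proof}

If $k$ is a field, the words `and bijective antipode' can be deleted from i) by
Theorem \ref{bijective}.

For the extension $L\to A$ we now have the implications
\[
\text{Frobenius}\ \Longrightarrow\ \text{dualizable}\ \Longrightarrow\
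\text{quasi-Frobenius}.
\]
Neither can be reversed.

\begin{ex}
Let $L$ be a self-injective finite dimensional algebra over a field which is not
Frobenius \cite{N}. Each of the left $R$-modules $R$ and $\Hom_k(R,k)$ is a
direct summand of a finite power of the other. Tensoring with $L$ shows that
$L\to L^e$ is quasi-Frobenius. By Theorem \ref{frobbase}, $L^e$ is not
dualizable.
\end{ex}

\begin{ex}
Let $V$ be a non-free invertible module over a commutative ring $k$, and let
$L=k\oplus V$ with $V^2=0$. The projection $\omega:L\to V$ makes $L$ Frobenius up
to a line bundle, so $L^e$ is dualizable. If $L\to L^e$ were Frobenius, base
change along $L\to k$ would make $L$ a Frobenius $k$-algebra. Then
$L\cong\Hom_k(L,k)\cong L\ot_kV^{-1}$ as $L$-modules. Reduction modulo the ideal
$V$ would give $k\cong V^{-1}$, a contradiction.
\end{ex}

The base of a finite dimensional weak Hopf algebra is separable, hence
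Frobenius. Theorem \ref{frobbase} therefore covers all of them, in agreement
with their known self-duality. This includes the weak Hopf algebras of Iovanov
and Kadison \cite{IK}, which are not Frobenius algebras. They cannot be Frobenius
extensions of their base, so non-trivial coefficients are needed even over a
field.

\end{document}
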